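\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks[2]
\title{The Ball Maximizes Riesz Capacity Ratios for $q\le n-O(\log n)$\\[0.3em]
\large An Entropy Approach to a Conjecture of Clark and Laugesen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Clark and Laugesen conjectured that the ball maximizes the ratio $C_q/C_p$ of Riesz capacities among compact subsets of $\R^n$ whenever $0\le p<q<n$. The case $(p,q,n)=(0,1,2)$ is a conjecture of P\'olya and Szeg\H{o}, and the line $p=n-2$ was recently settled by Deng. We prove the conjecture, with its equality cases, for
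\[
0\le p<q\le n-\Lambda\log n,
\]
where $\Lambda$ is an absolute constant. As $n\to\infty$, this covers all exponents except a window of logarithmic length. Riesz potentials in this range obey no maximum principle. We differentiate in the exponent and reduce the problem to a sharp entropy inequality for equilibrium measures. That inequality is extended to a variational problem over all measures, and second variations along quadratic vector fields tangent to spheres show that the minimizer is the uniform measure on a sphere.
\end{abstract}
\noindent\textbf{Keywords:} Riesz capacity; logarithmic capacity; equilibrium measure; relative entropy; second variation.

\section{Introduction}
For a nonempty compact set $K\subset\R^n$ and $0<\alpha<n$, put
\[
I_\alpha(\mu)=\iint|x-y|^{-\alpha}\,d\mu\,d\mu,\qquad
E_\alpha(K)=\inf_\mu I_\alpha(\mu),\qquad C_\alpha(K)=E_\alpha(K)^{-1/\alpha},
\]
where $\mu$ runs over the probability measures on $K$. For $\alpha=0$ the kernel is $\log(1/|x-y|)$, and $C_0(K)=e^{-E_0(K)}$. Each capacity scales like a length. By Jensen's inequality, $C_\alpha(K)$ is nonincreasing in $\alpha$. We write $B^n$ for the closed unit ball and $\sigma$ for the uniform probability measure on $S^{n-1}$.

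P\'olya and Szeg\H{o} \cite{PS} conjectured that the disk maximizes $C_1/C_0$ in the plane. Clark and Laugesen \cite{CLratio} placed this question in a two-parameter family, conjecturing that
\begin{equation}\label{eq:conj}
\frac{C_q(K)}{C_q(B^n)}\le\frac{C_p(K)}{C_p(B^n)}\qquad\text{for all }0\le p<q<n.
\end{equation}
They single it out as perhaps the most difficult question of their program. Our results are as follows.

\begin{theorem}[Capacity ratio]\label{thm:main}
There is an absolute constant $\Lambda$ such that \eqref{eq:conj} holds for every compact $K\subset\R^n$ whenever $n\ge3$ and $0\le p<q\le n-\Lambda\log n$. If $C_q(K)>0$, equality holds if and only if there is a closed ball $B$ such that $\partial B\subset K$ and every compact subset of $K\setminus B$ has zero $p$-capacity.
\end{theorem}

\begin{theorem}[Entropy inequality]\label{thm:ent}
Let $n\ge3$ and $0<q\le n-\Lambda\log n$. Let $\mu$ be a compactly supported probability measure on $\R^n$ such that $\int|x-y|^{-q}d\mu(y)$ equals a finite constant $E$ for $\mu$-almost every $x$. Then
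\begin{equation}\label{eq:ent}
\iint\frac{|x-y|^{-q}}{E}\log\frac{|x-y|^{-q}}{E}\,d\mu\,d\mu
\end{equation}
is at least its value for $\mu=\sigma$. Equality holds only for uniform measures on spheres of dimension $n-1$.
\end{theorem}

Theorem~\ref{thm:ent} is the derivative of Theorem~\ref{thm:main} with respect to the exponent. No convexity, connectedness or regularity is assumed in either. We do not prove the whole conjecture: the window $n-\Lambda\log n<q<n$ is not treated, we do not compute $\Lambda$, and in low dimensions the range is empty. For arbitrary $n$ and $0\le p<q<n$, embedding $\R^n$ in $\R^N$ does give \eqref{eq:conj} with $B^n$ replaced by $B^N$, where $N=n+O(\log n)$.

The closest earlier result is due to Deng \cite{Deng}, who proved \eqref{eq:conj} for $p=n-2$, and in particular the conjecture of P\'olya and Szeg\H{o}. A conditional approach to $(p,q)=(n-2,n-1)$ is in \cite{CLtoward}. The limit $q\to n$ with $p>n-2$ is Watanabe's theorem \cite{W}, and negative exponents are studied in \cite{CLratio,Fan}. None of these results applies when $0\le p<q<n-2$. In particular, Deng's gradient estimate rests on the maximum principle for equilibrium potentials, which fails there.

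Several ideas below have precedents. Testing a second variation with coordinate functions after fixing the center of mass is the method of Frank and Lieb \cite{FL}, going back to Hersch \cite{H}. Summing over a rotation-invariant family of vector fields is modeled on isotropic stochastic flows \cite{BH}. Section~5 adapts concentration--compactness \cite{Lions} and the diameter bound of \cite{CCP}. Spheres as minimizers of attractive--repulsive energies are studied in \cite{BCLR,FM}.

\subsection{Preliminary results}
We use the following classical facts; see \cite{L,BHS} and \cite[Appendix A]{CLmono}.

\begin{theorem}[Equilibrium measures]\label{thm:eq}
If $C_\alpha(K)>0$, then $E_\alpha(K)$ is attained by a probability measure $\mu$. Its potential equals $E_\alpha(K)$ $\mu$-almost everywhere. The integral of this potential against any probability measure on $K$ of finite energy is at least $E_\alpha(K)$.
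\end{theorem}

\begin{theorem}[The ball]\label{thm:ball}
For $0\le\alpha\le n-2$, the energy $E_\alpha(B^n)$ is attained by $\sigma$. The potential of $\sigma$ is nonincreasing in $|x|$, and strictly decreasing for $|x|\ge1$. Moreover $C_\alpha(B^n)\to C_0(B^n)$ as $\alpha\downarrow0$. With $d=n-1$ and $\alpha>0$,
\[
V_\alpha:=I_\alpha(\sigma)=2^{-\alpha}\frac{\Gamma(d)\,\Gamma((d-\alpha)/2)}{\Gamma(d/2)\,\Gamma(d-\alpha/2)} .
\]
On spherical harmonics of degree $j$, the kernel $|x-y|^{-\alpha}/V_\alpha$ acts in $L^2(\sigma)$ with eigenvalue $\prod_{i<j}(\alpha/2+i)/(d-\alpha/2+i)$.
\end{theorem}

\begin{theorem}[Fourier formula]\label{thm:fourier}
Let $0<\alpha<n$ and $\hat m(\xi)=\int e^{-ix\cdot\xi}dm$. For compactly supported positive measures, and for differences of such measures of finite energy,
\[
I_\alpha(m)=\frac{\Gamma((n-\alpha)/2)}{2^\alpha\pi^{n/2}\Gamma(\alpha/2)}\int|\hat m(\xi)|^2|\xi|^{\alpha-n}\,d\xi .
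\]
\end{theorem}

\subsection{Outline of the proof}
The equilibrium condition is not preserved by explicit deformations, so we relax it. In Section~2 we add to \eqref{eq:ent} a penalty for nonconstant potentials. This gives a functional $\cF$ on all measures.

Section~3 constructs a weighted family of deformations whose summed second variation annihilates the kernel $|x-y|^{-q}$. What remains of the second variation of $\cF$ is at most a negative multiple of a quantity $\cA$ that vanishes only for radial measures. This step limits the size of the penalty.

Section~4 studies radial measures. The permitted penalty controls all pairs of points except those whose radii are far apart. For these pairs we add a very small linear term $\int\Theta\,dm$, which does not favor $\sigma$ over any other equilibrium measure. This term is tied to a center and a scale, and so it produces errors in the second variation. The errors are at most $n^Ce^{-c\min(q,n-q)}\cA$. This is the source of the logarithm in Theorem~\ref{thm:main}.

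Section~5 bounds the support of near-minimizers, and Section~6 completes the proofs.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. They do not depend on $\Lambda$. We take $\Lambda$ large, and then $n\ge n_0(\Lambda)$. The second restriction is removed at the end by increasing $\Lambda$, which makes the range of exponents empty for $n<n_0$.

\section{An entropy functional}
Fix $0<q\le n-\Lambda\log n$ and put
\[
d=n-1,\qquad h=\frac q2,\qquad s=\frac{n-q}2,\qquad \ell=\frac{hs}n,\qquad\kappa=\frac q{8s}.
\]
We call $q$ \emph{small} if $q<\Lambda\log n$, and \emph{large} otherwise. For large $q$ we have $\ell\ge\frac18\Lambda\log n$. Let
\[
k(x,y)=\frac{|x-y|^{-q}}{V_q},\qquad H=\iint k\log k\,d\sigma\,d\sigma,\qquad\varphi(z)=z\log z-z+1 .
\]
A nonzero finite positive measure $m$ is \emph{admissible} if it has compact support and $k\log k\in L^1(m\otimes m)$. Write $M$ for its mass, $U=U^m=\int k(\cdot,y)\,dm(y)$ for its potential, and
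\[
I=\int U\,dm,\qquad J=\iint k(\log k-H)\,dm\,dm,\qquad P=\int U\log U\,dm .
\]
Jensen's inequality shows that $P$ is finite. Define
\begin{equation}\label{eq:F}
\cF(m)=\frac{J+\kappa P}{I}-(1+\kappa)\log I+(2+\kappa)\log M .
\end{equation}
This functional is invariant under translations, dilations and multiplication of $m$ by constants. These operations make $m$ \emph{normalized}, meaning $M=I=1$, and \emph{centered}, meaning $\int x\,dm=0$. For normalized $m$,
\begin{equation}\label{eq:Fnorm}
\cF(m)=J+\kappa\int\varphi(U)\,dm\ge-H .
\end{equation}
Since $\cF(\sigma)=0$, the infimum $\cF_*$ of $\cF$ lies in $[-H,0]$. Theorem~\ref{thm:ent} says that $J\ge0$ for probability measures with $U=1$ almost everywhere.

By Theorem~\ref{thm:fourier}, $I(m)=\|m\|_s^2$, where
\[
\|m\|_\alpha^2=c_q\int|\hat m|^2|\xi|^{-2\alpha}d\xi,\qquad
c_q=\frac{\Gamma(s)\Gamma(d/2)\Gamma(d-h)}{\pi^{n/2}\Gamma(h)\Gamma(s-\frac12)\Gamma(d)} .
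\]
We have $q\,\partial_qk=k(\log k-H)$. Differentiating from the left in $q$, by monotone convergence, gives
\begin{equation}\label{eq:Jfourier}
J(m)=q\,c_q\int|\hat m|^2|\xi|^{-2s}\Big(\log|\xi|+\frac{c_q'}{c_q}\Big)d\xi,\qquad \frac{c_q'}{c_q}\ge-1-\log n .
\end{equation}
The last bound follows from $\Gamma'(z)/\Gamma(z)\le\log z$ and $(\log\Gamma)'(s)-(\log\Gamma)'(s-\frac12)\le1$.

\begin{lemma}[Trace inequality]\label{lem:trace}
Let $m$ be admissible and $F\in L^1(m)$. If $|\int fF\,dm|\le B\|fm\|_s$ for all bounded $f$, then $\int F^2/U\,dm\le B^2$. In particular, for compactly supported $m'$ of finite energy,
\[
\int\frac{(U-U^{m'})^2}{U}\,dm\le\|m-m'\|_s^2 .
\]
\end{lemma}
\begin{proof}
The inequality $2f(x)f(y)\le f(x)^2+f(y)^2$ gives $\|fm\|_s^2\le\int f^2U\,dm$. Take $f=F/U$ where $|F/U|\le N$ and $f=0$ elsewhere, and let $N\to\infty$. The second assertion follows by the Cauchy--Schwarz inequality.
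\end{proof}

Let $L_{bc}=x_b\partial_c-x_c\partial_b$. Let $\bar m$ be the average of $m$ over rotations about the origin, and put $m_\perp=m-\bar m$. Define the \emph{asymmetry}
\[
\cA(m)=2s\sum_{b<c}\|L_{bc}m\|_{s+1}^2 .
\]
For a pair of points write $r=|x-y|$, $\zeta=x\cdot y$ and $w=|x|^2|y|^2-\zeta^2$. Derivatives in $\zeta$ are taken with $|x|$ and $|y|$ fixed, so that $r^2\partial_\zeta k=qk$.

\begin{lemma}\label{lem:A}
For admissible $m$,
\[
\cA(m)=\iint k\Big(d\,\zeta-\frac{qw}{r^2}\Big)dm\,dm<\infty,\qquad \|m_\perp\|_{s+1}^2\le\cA(m).
\]
\end{lemma}
\begin{proof}
Write $k=\int_0^\infty e^{-\tau r^2}d\varpi(\tau)$, where $d\varpi$ is a multiple of $\tau^{h-1}d\tau$. For $f=e^{-\tau r^2}$,
\[
\sum_{b<c}L_{bc}^xL_{bc}^yf=d\,\zeta f_\zeta-wf_{\zeta\zeta}.
\]
Integrate this against $m\otimes m$ and then against $d\varpi/(2\tau)$. Since $f_\zeta=2\tau f$ and $w\le|x|^2r^2$, the right side converges absolutely to the stated integral. On the Fourier side, the factor $1/(2\tau)$ acts on the symbol as $-2\,\partial/\partial(|\xi|^2)$. It turns $|\xi|^{-2s}$ into $2s|\xi|^{-2s-2}$, which proves the identity. The inequality is the Poincar\'e inequality for $\hat m$ on the spheres $|\xi|=\text{const}$.
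\end{proof}

\section{Second variations along quadratic vector fields}
For $a,b,c\in\{1,\dots,n\}$ consider the fields
\begin{gather*}
X_{abc}=x_a(x_be_c-x_ce_b),\qquad Y_c=\sum_bX_{bbc}=|x|^2e_c-x_cx,\\
Z_{abc}=X_{abc}-\frac1d(\delta_{ab}Y_c-\delta_{ac}Y_b).
\end{gather*}
All are tangent to the spheres about the origin, and
\[
\dv Y_c=-d\,x_c,\qquad \dv Z_{abc}=0,\qquad\sum_cx_cY_c=0 .
\]
Expanding the square shows that every quadratic form $Q$ on vector fields satisfies
\begin{equation}\label{eq:ZX}
\sum Q(Z_{abc})=\sum Q(X_{abc})-\frac2d\sum Q(Y_c).
\end{equation}
We use the weighted sum
\[
\Sum Q=\frac{d(2d-q)}{2(d-1)}\sum_{a,b,c}Q(Z_{abc})+q\sum_cQ(Y_c),
\]
whose weights are positive.

Let $X$ be one of these fields, $\Phi_\varepsilon$ its flow and $j_\varepsilon=\det D\Phi_\varepsilon$. Let $m_\varepsilon$ be the image of $j_\varepsilon m$ under $\Phi_\varepsilon$. Primes denote derivatives at $\varepsilon=0$. With $Tf=\dv(fX)$,
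\[
\Big(\int f\,dm_\varepsilon\Big)'=\int Tf\,dm,\qquad\Big(\int f\,dm_\varepsilon\Big)''=\int T^2f\,dm .
\]
Because $X$ is tangent to spheres, $Tf$ has mean zero on $S^{n-1}$.

The ratio $k(\Phi_\varepsilon x,\Phi_\varepsilon y)/k(x,y)$ and its $\varepsilon$-derivatives are bounded on compact sets. Hence $m_\varepsilon$ is admissible, and $M$, $I$, $J$, $P$ may be differentiated twice under the integral sign.

\begin{proposition}\label{prop:second}
Let $m$ be admissible, normalized and centered. Then $M'=0$ for each field, $\Sum I''=0$, and $\Sum(\int\Theta\,dm_\varepsilon)''=0$ for every radial $C^2$ function $\Theta$. Moreover,
\begin{equation}\label{eq:second}
\Sum\cF''\le-dq\,\cA(m)-\Sum\big(I'^2+2\cF'I'\big).
\end{equation}
\end{proposition}

\begin{proof}
Centering gives $M'=\int\dv X\,dm=0$. For radial $\Theta$,
\[
\Sum T^2\Theta=-qd\,\Theta\sum_c\dv(x_cY_c)=0 .
\]
In particular $\Sum j''=0$ and $\Sum M''=0$.

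\emph{Pair kernels.} Let $\mathcal X=(X(x),X(y))$ and $\mathcal Tf=\dv(f\mathcal X)$ on $\R^{2n}$. Put $\Omega_{bc}=x_by_c-x_cy_b$. For $X_{abc}$ we have $\mathcal X\zeta=(x_a-y_a)\Omega_{bc}$. Therefore
\[
\sum_{X_{abc}}(\mathcal X\zeta)^2=2r^2w,\qquad\sum_{Y_c}(\mathcal X\zeta)^2=r^2w,\qquad\sum_{Y_c}(\dv\mathcal X)\,\mathcal X\zeta=-2dw .
\]
By \eqref{eq:ZX}, $\Sum(\mathcal X\zeta)^2=2d\,r^2w$ and $\Sum(\dv\mathcal X)\mathcal X\zeta=-2dq\,w$.

Let $f$ be a function of $r$. Then $\Sum\mathcal T^2f$ is the divergence of $\mathcal V=\Sum(\mathcal Tf)\mathcal X$. This field is invariant under simultaneous rotations, it preserves $|x|$ and $|y|$, and
\[
\mathcal V\zeta=2d\,w\,(r^2f_\zeta-qf).
\]
On a product of two spheres the density of $\zeta$ is proportional to $w^{d/2-1}$. Testing against functions of $(|x|,|y|,\zeta)$ thus gives $\dv\mathcal V=w^{1-d/2}\partial_\zeta(w^{d/2-1}\mathcal V\zeta)$. The expression $r^2f_\zeta-qf$ vanishes for $f=k$ and equals $qk$ for $f=k\log k$. Hence
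\[
\Sum\mathcal T^2k=0,\qquad\Sum\mathcal T^2(k\log k)=2dq\,k\Big(\frac{qw}{r^2}-d\,\zeta\Big).
\]
By Lemma~\ref{lem:A}, $\Sum I''=0$ and $\Sum J''=-2dq\,\cA$.

\emph{The penalty.} Put $U_\varepsilon(x)=U^{m_\varepsilon}(\Phi_\varepsilon x)$ and $\rho_\varepsilon=j_\varepsilon U_\varepsilon$, so that $P=\int\rho_\varepsilon\log(\rho_\varepsilon/j_\varepsilon)\,dm$. Then
\[
P''=\int\Big(\rho''(1+\log U)-Uj''+\frac{U'^2}{U}\Big)dm .
\]
Here $\rho''=\int\mathcal T^2k\,dm(y)$, so the first two terms disappear under $\Sum$.

Convolution with $k$ commutes with $L_{bc}$. For the field $X_{abc}$ we therefore have
\[
U'=x_a\,(k*L_{bc}m)-k*(x_aL_{bc}m),\qquad\widehat{U'}=i\,\partial_a\hat k\;\widehat{L_{bc}m}.
\]
The Parseval formula for $\int fU'dm$, with $f$ bounded, is justified by first treating each Gaussian in the representation of $k$. Lemma~\ref{lem:trace} gives
\[
\int\frac{U'^2}U\,dm\le4s^2c_q\int\xi_a^2\,|\xi|^{-2s-4}|\widehat{L_{bc}m}|^2d\xi .
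\]
The sum over all $X_{abc}$ is at most $4s\cA$. By \eqref{eq:ZX}, the same bound holds for the sum over all $Z_{abc}$. For $Y_c$, the product $\xi_a\widehat{L_{bc}m}$ is replaced by $\sum_b\xi_b\widehat{L_{bc}m}$, and the Cauchy--Schwarz inequality again gives $4s\cA$. The two weights add up to at most $2d$, so $\Sum P''\le8ds\,\cA$. With $N=J+\kappa P$ we obtain $\Sum N''\le-dq\,\cA$.

Finally, \eqref{eq:F} gives $\cF'=N'-(N+1+\kappa)I'$ and
\[
\Sum\cF''=\Sum\big(N''-2\cF'I'-(1+\kappa)I'^2\big).
\]
This proves \eqref{eq:second}.
\end{proof}

\section{Radial estimates}
\subsection{The averaged kernel}
For points $x$ and $y$ put
\[
t=-h\log|x|,\quad t'=-h\log|y|,\quad\tau=t-t',\quad a=\sinh^2\frac{\tau}{2h},\quad v=\frac14\Big|\frac x{|x|}-\frac y{|y|}\Big|^2 .
\]
Then $k=e^{t+t'}(4v+4a)^{-h}/V_q$. For uniformly distributed directions, $v$ has the law $\mathrm{Beta}(d/2,d/2)$. Let $\E_a$ denote expectation under this law reweighted by $(v+a)^{-h}$. Thus $\E_0$ corresponds to $\mathrm{Beta}(s-\frac12,d/2)$. The density of $\E_a$ with respect to $\E_0$ is increasing in $v$.

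The averages of $k$ and $k\log k$ over directions are
\begin{equation}\label{eq:avg}
\bar k(t,t')=e^{t+t'-g(\tau)}\qquad\text{and}\qquad\bar k\big(\log\bar k+H-\delta(\tau)\big).
\end{equation}
Here $e^{-g(\tau)}=\E_0(1+a/v)^{-h}$, and $H-\delta(\tau)\ge0$ is the relative entropy of $\E_a$ with respect to $\mathrm{Beta}(d/2,d/2)$. Both $g$ and $\delta$ are even and vanish at $0$. We write
\[
u=U^\sigma=e^{t-g(t)},\qquad\Xi=(\sqrt u-1)^2,
\]
and regard these as functions of either $x$ or $t$.

\begin{lemma}\label{lem:kernel}
For $\tau>0$,
\[
c\min(1,\tau/\ell)\le g'(\tau)\le\min(1,C\tau/\ell),\qquad\delta(\tau)\le\frac{Cn\tau^2}{s^2},\qquad\delta(\tau)\le H\le\frac{Ch^2}s .
\]
Also $|\nabla^jU^{f\sigma}|\le n^C\sup|f|\;u$ for bounded $f$ and $0\le j\le3$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:ball} gives $g'\le1$. Direct differentiation gives
\[
g'=z\coth\frac{\tau}{2h},\qquad z=\E_a\frac a{v+a}\le a\,\E_0v^{-1}\le\frac{Can}s .
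\]
This proves $g'\le C\tau/\ell$ for $\tau\le h$. For $\tau>h$ that bound follows from $\ell\le h$.

Integrating the derivative of $v^{d/2}(1-v)^{d/2}(v+a)^{-h}$ over $(0,1)$ yields
\begin{equation}\label{eq:stein}
(d-h)\,\E_av=s-\tfrac12+h\,\E_a\frac{a(1-v)}{v+a}\le s-\tfrac12+hz .
\end{equation}
By Jensen's inequality, $a/z\le a+\E_av\le a+C(s+hz)/n$. Hence $z\ge c\min(1,an/s,\sqrt{an/h})$. The lower bound for $g'$ follows, since $a\ge\tau^2/4h^2$ and $\coth(\tau/2h)\ge\max(1,2h/\tau)$.

Next, $H=\int_0^h\alpha\operatorname{Var}(\log v)\,d\alpha$, where the variance is taken under $\mathrm{Beta}(d/2-\alpha,d/2)$. This variance is at most $C/s$, which bounds $H$. It also proves the quadratic bound for $\delta$ when $\tau>h$.

Let $\tau\le h$. Since the relative entropy of $\E_a$ with respect to $\E_0$ is nonnegative,
\[
\delta\le h(\E_a\log v-\E_0\log v).
\]
Suppose $\tau^2\le\ell$, so that $g\le C$. The function $(1+a/v)^{-h}+ha/v$ is decreasing in $v$, and therefore
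\[
\E_a\log v-\E_0\log v=e^{g}\operatorname{Cov}_0\big(\log v,(1+a/v)^{-h}\big)\le-Cha\operatorname{Cov}_0(\log v,v^{-1}).
\]
For the beta law, $-\operatorname{Cov}_0(\log v,v^{-1})\le\E_0v^{-1}/(s-\frac32)\le Cn/s^2$. This gives $\delta\le Cn\tau^2/s^2$.

Suppose $\tau^2>\ell$. By \eqref{eq:stein}, $\E_a\log v\le\log\E_0v+Chz/s$. Also $\log\E_0v-\E_0\log v\le\log(\E_0v\,\E_0v^{-1})\le C/s$. Hence $\delta\le Cn\tau^2/s^2+Ch/s$, and $h/s=n\ell/s^2\le n\tau^2/s^2$.

For the last assertion, use $|\nabla^jk|\le n^Ckr^{-j}$, together with $r\ge\sqrt v$ for $|y|=1$ and $\E_av^{-2}\le\E_0v^{-2}\le n^C$.
\end{proof}

In particular, $0\le\partial_t\log\bar k\le2$, so $\bar k$ is nondecreasing in each variable. Also $u\le e^t$, and $\log u\ge c\min(t,\ell)$ for $t\ge0$. For large $q$ this implies
\begin{equation}\label{eq:Xi}
\Xi\ge ct^2\quad(|t|\le1),\qquad\Xi\ge c(1+u)\quad(|t|>1).
\end{equation}

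For admissible normalized $m$ put
\[
\cE=\iint\big(\sqrt{\bar k}-1\big)^2dm\,dm,\qquad\cD=\|m-\sigma\|_s^2=2-2\int u\,dm .
\]
The transform of $\bar m$ is the spherical average of $\hat m$. Hence both $I$ and the form $J$ in \eqref{eq:Jfourier} split into the contributions of $\bar m$ and $m_\perp$. Using \eqref{eq:avg} and $\varphi(z)\ge(\sqrt z-1)^2$, we get
\begin{equation}\label{eq:basic}
\cF(m)\ge\cE-\iint\bar k\,\delta\,dm\,dm+\kappa\int\varphi(U)\,dm+J(m_\perp)-\|m_\perp\|_s^2 .
\end{equation}

\begin{lemma}\label{lem:spread}
We have $\int\Xi\,dm\le C\cE$. For large $q$, also $\cD\le C\cE+\|m_\perp\|_s^2$.
\end{lemma}
\begin{proof}
Since $\int u\,dm\le1$, we have $\int\Xi\,dm\le2$. We may thus assume $\cE\le1/16$ for the first claim. Let $t_0$ be a median of $t$ under $m$. Monotonicity of $\bar k$ gives $(e^{t_0}-1)^2\le4\cE$, so $|t_0|\le C\sqrt\cE$. If $t$ and $t'$ lie on the same side of $t_0$, then $\bar k(t,t_0)$ lies between $e^{2t_0}$ and $\bar k(t,t')$. Integrating over such pairs gives
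\[
\int\big(\sqrt{\bar k(t,t_0)}-1\big)^2dm\le C\cE .
\]
The first claim follows because $|\log\bar k(t,t_0)-\log u(t)|\le2|t_0|$.

Next, $\cD-\|m_\perp\|_s^2=\iint(\bar k-u(t)-u(t')+1)\,dm\,dm$. For $|t|,|t'|\le1$ the integrand is at most $C(t^2+t'^2)$, because $\bar k\le e^{t+t'}$ and $u\ge e^t-Ct^2$. Elsewhere it is at most $2(\sqrt{\bar k}-1)^2+3$. Now use \eqref{eq:Xi} and the first claim.
\end{proof}

\subsection{Small exponents}
\begin{proposition}\label{prop:small}
Let $q$ be small and let $m$ be admissible, normalized and radial. Then $\cF(m)\ge0$, with equality only for $m=\sigma$.
\end{proposition}
\begin{proof}
Here $s\ge cn$ and $\ell\ge ch$. For $\tau=t-t'\ge0$, Lemma~\ref{lem:kernel} gives
\[
\delta(\tau)\le\frac Cn\min(\tau,h)^2\le\frac{C(1+h^2)}n\big(1-u(\tau)^{-1/2}\big)^2 .
\]
Since $\bar k=e^{2t'}u(\tau)$, we have $\bar k\,(1-u(\tau)^{-1/2})^2=(\sqrt{\bar k}-e^{t'})^2$. If $t'\ge0$, this is at most $(\sqrt{\bar k}-1)^2$. If $t'<0$, it is at most $2(\sqrt{\bar k}-1)^2+8\,\Xi(t')$, because $u(t')\le e^{t'}$. By Lemma~\ref{lem:spread},
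\[
\iint\bar k\,\delta\,dm\,dm\le\frac{C(1+h^2)}n\,\cE\le\frac\cE2
\]
for $n\ge n_0(\Lambda)$. Hence \eqref{eq:basic} gives $\cF\ge\cE/2\ge c\int\Xi\,dm$. The function $\Xi$ vanishes only on $S^{n-1}$.
\end{proof}

\subsection{Large exponents}
Let $\beta>0$ be a small absolute constant, to be fixed in the proof of Proposition~\ref{prop:large}. We take it small enough that $|g'|\le1/4$ on $[-2\beta\ell,2\beta\ell]$. Define
\[
L=e^{\beta\ell/4},\qquad\gamma=\frac{n^3}L,\qquad\chi=\frac{(u-1)^2}{1+u/L},\qquad\Theta=\gamma(\chi+2u).
\]
For small $q$ we set $\gamma=0$ and $\Theta=0$.

Let $m$ be normalized and put $a_i=\int_{\{i\le t<i+1\}}e^t\,dm$. Since $g\le1$ on $[-1,1]$, we have $\sum_ia_i^2\le e\,I(\bar m)\le e$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:decay}
e^{-g(\tau)}\le e^{-c|\tau|}\qquad\text{for }|\tau|\ge\beta\ell/8 .
\end{equation}

\begin{lemma}\label{lem:Theta}
There is a number $\eta\le n^{-c\Lambda}$ for which the following hold.
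\begin{enumerate}
\item[(a)] $\int\Theta(x-b)\,dm\le\eta$ for every admissible normalized $m$ and every $b\in\R^n$.
\item[(b)] If moreover $U=1$ $m$-almost everywhere, then $\int\Theta(x-b)\,dm\le2\gamma$.
\item[(c)] $\Theta\le C\gamma(1+\chi)$, $|x\cdot\nabla\Theta|\le Cq\,\Theta$, and $|\nabla^j\Theta|\le n^C\Theta$ for $j\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $q$ is large and $b=0$. We have $\chi\le1+\min(u^2,Lu)$ and $\int u\,dm\le1$. The inequality $u>\sqrt L$ forces $t>\beta\ell/8$. Hence, by \eqref{eq:decay} and $a_i\le C$,
\[
\int\Theta\,dm\le\gamma(3+\sqrt L)+n^3\int_{\{t>\beta\ell/8\}}u\,dm\le Cn^3e^{-c\ell}.
\]
This proves (a). For (b), Lemma~\ref{lem:trace} gives $\int\chi\,dm\le\int(u-1)^2dm\le\cD=2-2\int u\,dm$.

As a function of $u$, $\Theta$ satisfies $u^j|\partial_u^j\Theta|\le C\Theta$ for $j\le3$. Part (c) follows from Lemma~\ref{lem:kernel} and $|x\cdot\nabla u|\le qu$.
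\end{proof}

\begin{proposition}\label{prop:large}
Let $q$ be large. Every admissible normalized $m$ satisfies
\[
\cF(m)+\int\Theta\,dm-2\gamma\ \ge\ c\Big(\cD+\int\Xi\,dm+\gamma\int\chi\,dm\Big)-n^C\cA(m).
\]
\end{proposition}
\begin{proof}
Let $\bar U=U^{\bar m}$ and $\pi=\bar k\,(m\otimes m)$. Put
\[
\Pi=\pi\{|\tau|>\beta\ell\},\qquad\mathsf p(t')=\frac1{\bar U(t')}\int_{\{|t'-t''|>\beta\ell\}}\bar k(t',t'')\,dm(t'').
\]
Call a pair \emph{good} if $|\tau|\le\beta\ell$ and $\mathsf p(\min(t,t'))\le1/3$. By Markov's inequality the remaining pairs have $\pi$-measure at most $7\Pi$. They contribute at most $7H\Pi$ to $\int\delta\,d\pi$.

\emph{Good pairs.} Let $t\ge t'$ be a good pair. The quantity $\log(\bar k(t,t'')/\bar k(t',t''))$ is always nonnegative, and it is at least $3\tau/4$ when $|t'-t''|\le\beta\ell$. Apply Jensen's inequality for the probability measure $\bar k(t',\cdot)\,m/\bar U(t')$. This gives
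\[
\log\bar U(t)-\log\bar U(t')\ge\tau/2 .
\]
Let $\omega(z)=\min(z^2,|z|,\ell)$, which satisfies $\omega(z+z')\le4\omega(z)+4\omega(z')$. On good pairs $\tau^2\le\beta\ell\,\omega(\tau)$. Since $n\ell/s^2=4\kappa$, Lemma~\ref{lem:kernel} gives
\[
\int_{\text{good}}\delta\,d\pi\le C\beta\kappa\int\bar U\,\omega(\log\bar U)\,dm .
\]
We have the pointwise bound
\[
\bar U\,\omega(\log\bar U)\le C\varphi(U)+C\ell\,\frac{(U-\bar U)^2}U .
\]
Indeed, if $|U-\bar U|\le U/2$, it follows from the subadditivity of $\omega$ and $U\omega(\log U)\le C\varphi(U)$. Otherwise $\bar U\le6(U-\bar U)^2/U$.

The constants so far do not depend on $\beta$, and we now fix $\beta$ small. By Lemma~\ref{lem:trace} and $\kappa\ell\le q$,
\begin{equation}\label{eq:good}
\int\delta\,d\pi\le\kappa\int\varphi(U)\,dm+q\|m_\perp\|_s^2+7H\Pi .
\end{equation}

\emph{The nonradial part.} From \eqref{eq:Jfourier}, the inequality $\log z\ge-z^{-2}$ and Lemma~\ref{lem:A},
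\[
J(m_\perp)\ge3q\|m_\perp\|_s^2-n^C\|m_\perp\|_{s+1}^2\ge3q\|m_\perp\|_s^2-n^C\cA .
\]
Together with \eqref{eq:basic} and \eqref{eq:good}, this gives
\begin{equation}\label{eq:mid}
\cF(m)\ge\cE+\|m_\perp\|_s^2-7H\Pi-n^C\cA .
\end{equation}

\emph{Distant pairs.} First consider pairs with $|t|,|t'|>1$. Let $\tilde a_i$ be the numbers $a_i$ for the restriction of $m$ to $\{|t|>1\}$. By \eqref{eq:decay}, these pairs contribute at most $Ce^{-c\ell}\sum\tilde a_i^2$ to $\Pi$. Moreover,
\[
\sum\tilde a_i^2\le e\iint_{|t|,|t'|>1}\bar k\,dm\,dm\le C\big(\cE+m\{|t|>1\}\big)\le C\cE .
\]
If $|t'|\le1$ and $|\tau|>\beta\ell$, then $|t|\ge\beta\ell/2$ and $\bar k\le e^2u(t)$. For $t\le-\beta\ell/2$ we have $u\le e^{-\beta\ell/2}$. For $t\ge\beta\ell/2$ we have $u\ge L$, and so $u\le8\chi/L$. Consequently
\[
\Pi\le Ce^{-c\ell}\cE+\frac CL\int\chi\,dm .
\]
Since $H\le Cn^2$, we get $7H\Pi\le\frac12\cE+\frac\gamma2\int\chi\,dm$ for large $\Lambda$.

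Finally, $\int\Theta\,dm-2\gamma=\gamma\int\chi\,dm-\gamma\cD$, and $\gamma$ is small. Add this identity to \eqref{eq:mid} and apply Lemma~\ref{lem:spread}.
\end{proof}

\section{Reduction to measures of bounded diameter}
Put $\theta=10^{-2}$. For normalized $m$ and $0\le f\le1$, let
\[
\Delta_m(f)=-\log M(fm)-\log I(fm)\ge0 .
\]
This vanishes only if $f=1$ almost everywhere.

\begin{lemma}\label{lem:trunc}
There is $R=R(n,q)\ge3$, with $R\le n^C$ for large $q$, that has the following property. Let $m$ be admissible and normalized, with $\cF(m)\le\cF_*+\theta^2$. Then there is $0\le f\le1$ such that $\Delta=\Delta_m(f)\le\theta$ and the normalized, centered version $\nu$ of $fm$ satisfies
\begin{equation}\label{eq:trunc}
\operatorname{diam}\operatorname{supp}\nu\le R,\qquad\cF(\nu)\le\cF(m)-\theta\Delta .
\end{equation}
If $b$ is the barycenter of $fm$, then also
\begin{equation}\label{eq:truncTheta}
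\int\Theta\,d\nu\le\int\Theta(x-b)\,dm+C\eta\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Minimize $\cF(fm)+\theta\Delta_m(f)$ over $0\le f\le1$. The quantities $M$, $I$, $J$, $P$ of $fm$ are weak$^*$ continuous in $f$. For $P$ this holds because $U^{fm}$ converges almost everywhere and is dominated by $U^m$. Hence a minimizer exists. Comparison with $f=1$ gives the second inequality in \eqref{eq:trunc}, and $\Delta\le\theta$.

The measure $\nu$ is the image of $fm/M(fm)$ under $x\mapsto\lambda(x-b)$, where $q|\log\lambda|\le2\Delta$. By Lemma~\ref{lem:Theta}(c), $\int\Theta\,d\nu\le e^{C\Delta}\int\Theta(x-b)\,dm$. Part (a) of that lemma now gives \eqref{eq:truncTheta}.

It remains to bound the diameter. Write $U=U^\nu$ and $\cF=\cF(\nu)$. By minimality,
\begin{equation}\label{eq:submin}
\cF\le\cF(f_1\nu)+\theta\Delta_\nu(f_1)\qquad(0\le f_1\le1).
\end{equation}

\emph{A lower bound for local mass.} Take $f_1=1-\varepsilon\mathbf 1_G$ in \eqref{eq:submin}, for an arbitrary Borel set $G$, and differentiate at $\varepsilon=0$. For $\nu$-almost every $x$ we obtain
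\[
2\int k(\log k-H)\,d\nu+\kappa\varphi(U)+\kappa\int k\log U\,d\nu-2(\cF+1)U+2\le\theta(1+2U),
\]
where the integrals are taken in $y$. Hence
\begin{equation}\label{eq:EL}
\int k(x,y)\big(2\log k(x,y)+\kappa\log U(y)-2H-5\big)d\nu(y)\le-1 .
\end{equation}
Let $u_0\in(0,1]$ be the essential infimum of $U$. By Jensen's inequality $\int k\log k\,d\nu\ge U\log u_0$. Thus \eqref{eq:EL} gives $u_0\big(2H+5+(2+\kappa)\log(1/u_0)\big)\ge1$, and so $u_0\ge n^{-C}$.

Now \eqref{eq:EL} implies $\int k(2\log k-n^C)\,d\nu\le-1$. Choose $r_0$ so that $r_0^{-q}/V_q=n^{-C_1}$, where $C_1$ is a sufficiently large absolute constant. The integrand is at least $-1/2$ outside $B(x,r_0)$, and at least $-\exp(n^C)$ everywhere. Therefore
\begin{equation}\label{eq:local}
\nu(B(x,r_0))\ge\exp(-n^C)\qquad\text{for $\nu$-almost every }x .
\end{equation}
Since $V_q\ge2^{-q}$, we have $r_0\le C$ for large $q$.

\emph{Decay of the tails.} Let $z_0$ be a median of the coordinate $x_1$, and let $z\ge z_0$. Split $\nu$ into its restrictions $\nu_0$ to $\{x_1\le z\}$ and $\nu_1$ to $\{x_1>z\}$, and suppose $\nu_1\ne0$. In this paragraph the subscripts $0,1$ refer to these two measures. Put $W=\iint k\,d\nu_0\,d\nu_1$, so that $I_0+I_1+2W=1$ and $M_0\ge1/2$.

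By Jensen's inequality,
\[
\iint k\log k\,d\nu_0\,d\nu_1\ge W\log(W/M_1)\ge-\sqrt{M_1W}.
\]
Also $U\log U\ge U_i\log U_i+(U-U_i)\log u_0$. Hence
\[
\cF\ge\sum_{i=0,1}(J_i+\kappa P_i)-n^CW-2\sqrt{M_1W}.
\]
By \eqref{eq:F}, $J_i+\kappa P_i=I_i\cF(\nu_i)+(1+\kappa)I_i\log(I_i/M_i)-I_i\log M_i$. Jensen's inequality gives $\sum I_i\log(I_i/M_i)\ge-2W$, and $-\log M_i\ge1-M_i$. It follows that
\begin{equation}\label{eq:split}
I_0M_1+I_1M_0\le\sum_{i=0,1}I_i\big(\cF-\cF(\nu_i)\big)+n^CW+2\sqrt{M_1W}.
\end{equation}
Each difference $\cF-\cF(\nu_i)$ is at most $\theta^2$. We distinguish two cases.
\begin{itemize}
\item If $I_0\ge1/4$, the left side of \eqref{eq:split} is at least $(M_1+I_1)/4$. By \eqref{eq:submin}, $\cF-\cF(\nu_0)\le\theta(2M_1+4I_1+8W)$.
\item If $I_0<1/4$, the left side is at least $3/8-W$, while the sum on the right is at most $\theta^2$.
\end{itemize}
In both cases,
\[
W\ge n^{-C_2}\,G(z),\qquad G(z):=\int_{\{x_1>z\}}(1+U)\,d\nu=M_1+I_1+W,
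\]
with an absolute constant $C_2$ that does not depend on $C_1$.

Take $C_1\ge C_2+1$. Separating the points of $\nu_1$ with $x_1\le z+r_0$ from the others, we get
\[
W\le G(z)-G(z+r_0)+n^{-C_1}G(z).
\]
Hence $G(z+r_0)\le(1-\frac12n^{-C_2})G(z)$ for all $z\ge z_0$. After $n^C$ steps, $G$ is smaller than the bound in \eqref{eq:local}. Thus $\nu$ has no mass beyond $z_0+n^Cr_0$. The same argument applies to each of $\pm x_1,\dots,\pm x_n$, and this gives the diameter bound.
\end{proof}

\section{Proofs of the main theorems}
\subsection{The relaxed problem}
Let $\cM$ be the class of admissible, normalized, centered measures whose support has diameter at most $2R$. It contains $\sigma$. Put $\Psi(m)=\int\Theta\,dm$.

\begin{proposition}\label{prop:relaxed}
We have $\cF+\Psi\ge2\gamma$ on $\cM$, with equality only at $\sigma$.
\end{proposition}

\begin{proof}
\emph{Existence of a minimizer.} Along a minimizing sequence, $\iint k\log k\,dm\,dm$ is bounded, by \eqref{eq:Fnorm}. Hence replacing $k$ by $\min(k,N)$ changes $U$ by $O(1/\log N)$ in $L^1(m)$, uniformly along the sequence.

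Pass to a weakly convergent subsequence. Then $I$, $\Psi$ and $\int\varphi(\min(U,1))\,dm$ converge to their values at the limit. The functionals $J$ and $\int\varphi(\max(U,1))\,dm$ are lower semicontinuous, as one sees by the same truncation. So a minimizer exists.

Let $m$ be any minimizer. Since $\cF(\sigma)+\Psi(\sigma)=2\gamma$, it suffices to show that $m=\sigma$.

\emph{The diameter constraint is inactive.} Lemma~\ref{lem:trunc} shows that $\inf_\cM\cF=\cF_*$. Since $0\le\Psi\le\eta$, we have $\cF(m)\le\cF_*+\eta$, and the lemma applies to $m$. The barycenter of $fm$ satisfies $|b|\le CR\Delta$. By \eqref{eq:truncTheta} and Lemma~\ref{lem:Theta}(a),(c), $\Psi(\nu)\le\Psi(m)+n^C\eta\Delta$. For large $\Lambda$, this and \eqref{eq:trunc} contradict minimality unless $\Delta=0$. Hence $m=\nu$ has diameter at most $R$.

For small $|\varepsilon|$, the normalized and centered version of $m_\varepsilon$ therefore lies in $\cM$. Let $\Psi(\varepsilon)$ be the value of $\Psi$ at that measure. Then $\cF'=-\Psi'$ and $\cF''+\Psi''\ge0$ for each field. Proposition~\ref{prop:second} gives
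\begin{equation}\label{eq:key}
dq\,\cA+\Sum I'^2\le\Sum\big(\Psi''+2\Psi'I'\big).
\end{equation}
If $q$ is small, the right side vanishes. Then $m$ is radial by Lemma~\ref{lem:A}, and $m=\sigma$ by Proposition~\ref{prop:small}. Assume from now on that $q$ is large.

\emph{Moments of the minimizer.} Proposition~\ref{prop:large} and Lemma~\ref{lem:Theta}(a) give
\begin{equation}\label{eq:dev}
\cD+\int\Xi\,dm\le n^C\cA,\qquad\gamma\int\chi\,dm\le\min(\eta,n^C\cA)\le n^C\sqrt{\eta\cA}.
\end{equation}
Let $\psi$ be a $C^1$ function whose restriction to $S^{n-1}$ is a polynomial of degree at most three with mean zero. Suppose $|\psi|+|\nabla\psi|\le B+B'\chi$ for $|x|\le R$. We claim that
\begin{equation}\label{eq:moment}
\Big|\int\psi\,dm\Big|\le n^C(B+B')\sqrt\cA+B'\int\chi\,dm .
\end{equation}
The eigenvalues in Theorem~\ref{thm:ball} for $j\le3$ are at least $n^{-3}$, and the corresponding eigenspaces have dimension at most $n^3$. Hence there is $f$ on $S^{n-1}$, with mean zero and $\sup|f|\le n^C(B+B')$, such that $U^{f\sigma}=\psi$ on $S^{n-1}$. Then
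\[
\Big|\int U^{f\sigma}dm\Big|=\Big|\int U^{f\sigma}d(m-\sigma)\Big|\le\sup|f|\,\sqrt\cD .
\]
By Lemma~\ref{lem:kernel} and \eqref{eq:Xi}, the difference $|\psi-U^{f\sigma}|$ is at most $n^C(B+B')\sqrt\Xi$ for $|t|\le1$. At the other points of the support it is at most $n^C(B+B')\,\Xi+B'\chi$. Since $\int\Xi\,dm\le2$, the claim follows from \eqref{eq:dev}.

\emph{The error terms.} Write $\Psi(\varepsilon)=F(\varepsilon,b,\lambda)/M$, where
\[
F(\varepsilon,b,\lambda)=\int\Theta(\lambda(x-b))\,dm_\varepsilon,\qquad b=\frac1M\int x\,dm_\varepsilon,\qquad\lambda=\Big(\frac I{M^2}\Big)^{1/q}.
\]
Proposition~\ref{prop:second} gives $M'=0$ and $\Sum M''=\Sum F_{\varepsilon\varepsilon}=0$. It also gives $\lambda'=I'/q$ and $|\Sum\lambda''|\le\Sum I'^2$. The chain rule yields
\begin{align*}
\Psi'&=F_\varepsilon+F_b\cdot b'+F_\lambda\lambda',\\
\Sum\Psi''&=\Sum\big(2F_{\varepsilon b}\cdot b'+2F_{\varepsilon\lambda}\lambda'+F_{bb}(b',b')+2\lambda'F_{b\lambda}\cdot b'\\
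&\hspace{4em}+F_{\lambda\lambda}\lambda'^2+F_b\cdot b''+F_\lambda\lambda''\big).
\end{align*}
We bound the factors in three groups.
\begin{itemize}
\item By Lemma~\ref{lem:Theta}(a),(c), the derivatives $F_b$, $F_\lambda$, $F_{bb}$, $F_{b\lambda}$ and $F_{\lambda\lambda}$ are at most $n^C\eta$ in size.
\item The components of $b'$ and $b''$ are $\int Tx_i\,dm$ and $\int T^2x_i\,dm$. By \eqref{eq:moment} with $B=n^C$ and $B'=0$, they are at most $n^C\sqrt\cA$.
\item Up to sign, $F_\varepsilon$, $F_b$, $F_{\varepsilon b}$ and $F_{\varepsilon\lambda}$ are the integrals of $T\Theta$, $\partial_i\Theta$, $T\partial_i\Theta$ and $T(x\cdot\nabla\Theta)$. These functions satisfy the hypotheses of \eqref{eq:moment} with $B=B'=n^C\gamma$. By \eqref{eq:dev} and $\gamma\le\eta$, their integrals are at most $n^C\sqrt{\eta\cA}$.
\end{itemize}
There are at most $n^C$ fields, with weights between $1$ and $n^C$. Hence the right side of \eqref{eq:key} is at most
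\[
n^C\sqrt\eta\,\Big(\cA+\Sum I'^2\Big).
\]
Choose $\Lambda$ so large that $n^C\sqrt\eta<1/2$. Then $\cA=0$, and \eqref{eq:dev} gives $\cD=0$. Thus $m=\sigma$.
\end{proof}

\subsection{The entropy inequality}
\begin{proof}[Proof of Theorem~\ref{thm:ent}]
After a dilation, $E=V_q$. Then $\mu$ is normalized, $U=1$ almost everywhere, and \eqref{eq:ent} equals $H+J(\mu)$. Suppose that $J(\mu)\le0$. Then $\mu$ is admissible and $\cF(\mu)=J(\mu)\le0$.

By Proposition~\ref{prop:relaxed}, $\cF_*=\inf_\cM\cF\ge-\eta$. So Lemma~\ref{lem:trunc} applies to $\mu$ and produces $\nu\in\cM$. Using Lemma~\ref{lem:Theta}(b) in \eqref{eq:truncTheta}, we obtain
\[
2\gamma\le\cF(\nu)+\Psi(\nu)\le J(\mu)+2\gamma-(\theta-C\eta)\Delta .
\]
Therefore $J(\mu)=0$, $\Delta=0$ and $\nu=\sigma$. Since $\Delta=0$, the measure $\mu$ is a translate of $\nu$.
\end{proof}

\subsection{The capacity inequality}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
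We may assume $C_q(K)>0$. For $0<\alpha\le q$ put
\[
\Phi(\alpha)=\frac1\alpha\log\frac{E_\alpha(K)}{V_\alpha}=-\log\frac{C_\alpha(K)}{C_\alpha(B^n)} .
\]
Let $\mu$ be the $\alpha$-equilibrium measure of $K$. For $\alpha'<\alpha$,
\[
\Phi(\alpha')\le\frac1{\alpha'}\log\frac{I_{\alpha'}(\mu)}{V_{\alpha'}},
\]
with equality at $\alpha'=\alpha$. By monotone convergence, the right side has a left derivative at $\alpha$. It equals $\alpha^{-2}$ times the excess of \eqref{eq:ent}, taken with exponent $\alpha$, over its value at $\sigma$. Theorems~\ref{thm:eq} and~\ref{thm:ent} therefore give
\begin{equation}\label{eq:dini}
\liminf_{\alpha'\uparrow\alpha}\frac{\Phi(\alpha)-\Phi(\alpha')}{\alpha-\alpha'}\ge0 .
\end{equation}
The inequality is strict unless $\mu$ is uniform on a sphere. Also $\Phi(\alpha)\le\liminf_{\alpha'\downarrow\alpha}\Phi(\alpha')$, because $C_\alpha(K)$ is nonincreasing and $V_\alpha$ is continuous.

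Let $p>0$ and $\varepsilon>0$. Consider the set of $\alpha\in[p,q]$ with $\Phi(\alpha)\le\Phi(q)+\varepsilon(q-\alpha)$. It contains its infimum, and by \eqref{eq:dini} this infimum is $p$. Letting $\varepsilon\downarrow0$ gives $\Phi(p)\le\Phi(q)$, which is \eqref{eq:conj}. The case $p=0$ follows from $C_0(K)\ge C_\alpha(K)$ and $C_\alpha(B^n)\to C_0(B^n)$ as $\alpha\downarrow0$.

Suppose that equality holds. Then $\Phi$ is constant on $(p,q]$, so \eqref{eq:dini} is not strict at $q$. Hence the $q$-equilibrium measure is uniform on a sphere $\partial B\subset K$. Equality then gives $C_p(K)=C_p(B)$, so the same measure minimizes the $p$-energy on $K$. Outside $B$ its potential is strictly less than $E_p(K)$. By Theorem~\ref{thm:eq}, no compact subset of $K\setminus B$ carries a probability measure of finite $p$-energy.

Conversely, suppose $\partial B\subset K$ and every compact subset of $K\setminus B$ has zero $p$-capacity. Every measure on $K$ of finite $p$-energy or finite $q$-energy is then carried by $B$. By Theorem~\ref{thm:ball}, $K$ and $B$ have the same $p$-capacity and the same $q$-capacity, so equality holds.
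\end{proof}

\end{document}
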